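\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\ab}{\bar\alpha_s}
\newcommand{\GC}{\Gamma^{\mathbb C}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\begin{center}
{\Large\bf The Process $\gamma^{(*)}+p\to\eta_c+X$ at Large Rapidity Gaps:\\[2mm]
Decoupling of the Leading Odderon}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent
The cross-section for $\gamma^{(*)}+p\to\eta_c+X$ is calculated at fixed $t$ and fixed diffractive mass, in the leading logarithmic approximation at large $N_c$. The diffractive pomeron--odderon--odderon vertex is found for all odd conformal spins. It vanishes for the odderon state with intercept one. As a result the cross-section falls with the rapidity gap $y$ as $1/y^3$, instead of the $1/y$ obtained earlier. We derive the coefficient of this law for both photon polarizations. The polarization lying in the scattering plane, so far omitted, contributes at the same order and has no one-photon background. Its cross-section is obtained in closed form.
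\end{abstract}

\section{Introduction}

Perturbative QCD predicts a $C$-odd exchange at high energies, the odderon \cite{LN}, which at lowest order is a colour singlet state of three gluons. Diffractive production of the $\eta_c$ by a photon is a natural place to look for it: the change of $C$ parity excludes pomeron exchange, and the charm mass supplies a hard scale. The quasielastic reaction has been calculated with three free gluons \cite{CKMS}, with the Bartels--Lipatov--Vacca odderon states \cite{BLV,BBCV}, and more recently with light-front models of the proton and nonlinear evolution \cite{DS,BHKV}. The rates are small, and in the recent estimates they are hidden at small $|t|$ by one-photon exchange.

Bartels, Braun and Vacca \cite{BBV} proposed to let the proton dissociate into a heavy system $X$, so that the rate is enhanced by a cut pomeron. Starting from the six-gluon amplitude of \cite{BE}, they wrote the cross-section, integrated over the mass $M_X$, as a sum of a reggeizing term (P) and a term with the pomeron--odderon--odderon vertex (POO). They found both terms positive, with the second behaving as $1/y$ at a large gap $y$, and estimated about 60 pb for photoproduction. In a later paper \cite{BBV2} they derived the diffractive version of the vertex, which is the one needed at fixed $M_X$, as an operator in momentum space. To our knowledge the resulting cross-section has not been evaluated.

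Here we evaluate it in the setting of \cite{BBV}: leading logarithms, fixed coupling, large $N_c$, and a proton treated as a colour dipole. We obtain a formula valid for any gap and any diffractive mass within this approximation. At large gaps it changes the result of \cite{BBV} in three ways. The POO term is negative and cancels the leading part of the P term. The remainder falls as $1/y^3$. Both photon polarizations contribute to it, whereas only one was kept in \cite{BBV}.

The reason for the cancellation is simple. The state with intercept one acts on a dipole as a difference $F(x_1)-F(x_2)$, so it is blind to gluons inserted between the two ends. Caron-Huot used this property of the dipole chain to show that the planar odderon intercept equals one to all orders \cite{CH}. We use it to show that the same state cannot excite a high mass. The cross-section then comes from the neighbouring states, and most of the paper is devoted to computing their contribution.

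Section 2 gives the cross-section formula, and Section 3 relates it to the P and POO terms. The odderon states are described in Section 4 and the vertex is calculated in Section 5. The limit of large gaps is taken in Section 6.

\section{The cross-section at fixed diffractive mass}

We put $t=-q^2$, $M^2=Q^2+4m_c^2$ and $\ab=\alpha_sN_c/\pi$. The total rapidity is $Y$, the gap is $y$, and the diffractive system occupies the interval $\eta=Y-y$, so that $|dy|=dM_X^2/M_X^2$.

In the nonrelativistic limit the overlap of the $\eta_c$ with a photon of transverse polarization $i$ is proportional to $\epsilon_{ij}\Omega_j(\rho)$, where $\rho$ is the size of the $c\bar c$ pair (see Eq.~(17) of \cite{BHKV}) and
\begin{equation}
\Omega_j=-\frac{1}{4\pi}\partial_jK_0(M\rho/2),\qquad
\int d^2\rho\,\Omega_j\sin(\ell\cdot\rho)=W_j(\ell)\equiv\frac{2\ell_j}{M^2+4\ell^2}.
\label{overlap}
\end{equation}
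The impact factor for three gluons with total momentum $q$ is therefore proportional to
\[
4\int d^2\rho\,\Omega_j\prod_{l=1}^3\sin\frac{k_l\cdot\rho}{2}
=\sum_{l=1}^3W_j\Big(\frac q2-k_l\Big)-W_j\Big(\frac q2\Big).
\]
The expression of \cite{CKMS}, used in \cite{BBV}, is the projection of this vector on $q$. This suffices for elastic scattering, where $q$ is the only available direction. It does not suffice when the proton breaks up. We keep both components, $j=\parallel$ along $q$ and $j=\perp$ across $q$. They correspond to photons polarized normal to the scattering plane and in the plane, respectively.

The three-gluon amplitude on a target dipole with ends $x_1,x_2$ is, up to a phase, $s\kappa\,\epsilon_{ij}a_0^j$, with
\begin{equation}
a^j_0(x_1,x_2)=\int d^2u\,d^2v\,e^{iq\cdot(u+v)/2}\,\Omega_j(u-v)\,L^3,\qquad
L=\ln\frac{|x_1-v||x_2-u|}{|x_1-u||x_2-v|}.
\label{born}
\end{equation}
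The constant $\kappa$ enters only as an overall factor. Normalizing the overlap to the two-photon width gives
\[
\kappa=\frac{(N_c^2-1)(N_c^2-4)}{3N_c^3}\,\frac{\alpha_s^3}{e_c}\sqrt{\pi\,\Gamma_{\gamma\gamma}m_{\eta_c}},\qquad e_c=\tfrac23e .
\]
Across the gap the amplitude evolves with the dipole kernel, which for this coupling is equivalent to the exchange of the states of \cite{BLV}, as shown in \cite{KSW}:
\begin{equation}
\partial_ya_y=\ab\,{\cal K}a_y,\qquad {\cal K}a=\int d\mu\;\delta a,\qquad
d\mu=\frac{d^2x_3}{2\pi}\frac{x_{12}^2}{x_{13}^2x_{32}^2}.
\label{evol}
\end{equation}
Here $\delta a$ is the change of the amplitude when the dipole splits,
\begin{equation}
\delta a=a_{13}+a_{32}-a_{12},\qquad a_{kl}\equiv a(x_k,x_l).
\end{equation}

At large $N_c$ the proton, evolved through the interval $\eta$, is a random chain of dipoles, each of which splits at the rate $\ab\,d\mu$ \cite{Mueller}. The chains are eigenstates of the scattering, and the amplitude on a chain is $A=\sum_ka_y(x_k,x_{k+1})$. Summing over the final states by completeness \cite{GW}, we find the contribution of component $j$ to the unpolarized $d\sigma/dt$ with a gap of at least $y$:
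\begin{equation}
\Sigma_j(y)=\frac{\kappa^2}{32\pi}\,\big\langle|A^j|^2\big\rangle_{\eta=Y-y}.
\label{GW}
\end{equation}
The average is over chains, and $\Sigma_j(Y)$ is the low-mass cross-section.

Now increase $\eta$ by $d\eta$ at fixed $Y$. A splitting changes $|A|^2$ by $2\re(A^*\delta a)+|\delta a|^2$. At the same time the gap shrinks, and by (\ref{evol}) this changes $|A|^2$ by $-2\ab\,d\eta\,\re(A^*\sum_k{\cal K}a)$. The terms containing $A^*$ cancel, and we are left with
\begin{equation}
\frac{d^2\sigma_j}{dt\,dy}=-\frac{d\Sigma_j}{dy}
=\frac{\kappa^2\ab}{32\pi}\int d^2\rho\,P_\eta(\rho)\int d\mu\,|\delta a^j_y|^2 ,\qquad \rho=x_{12}.
\label{master}
\end{equation}
No cutoff on small dipoles is needed, because $\delta a$ vanishes as $x_3\to x_1$ or $x_2$. Eq.~(\ref{master}) is the dipole form of the diffractive vertex of \cite{BBV2}. The same reasoning is standard for pomeron exchange \cite{BNP,KL,MS}.

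The function $P_\eta$ is the mean number density of dipoles of size $\rho$, integrated over their position. For a proton with dipole size $r$ it is \cite{Mueller}
\begin{equation}
P_\eta(\rho)=\int\frac{d\nu_0}{2\pi^2}\,\frac{\langle r^{2\gamma}\rangle}{\rho^{2+2\gamma}}\,e^{\ab\chi_0\eta},\qquad
\gamma=\tfrac12+i\nu_0,\quad \chi_0=\chi(0,\nu_0),
\label{density}
\end{equation}
where $\chi(n,\nu)=2\psi(1)-2\re\psi(\frac{1+|n|}{2}+i\nu)$. At large $\eta$,
\begin{equation}
P_\eta(\rho)\simeq\frac{{\cal P}(\eta)}{\rho^3},\qquad
{\cal P}(\eta)=\frac{R\,e^{\Delta\eta}}{2\pi\sqrt{14\pi\zeta(3)\ab\eta}},
\label{pom}
\end{equation}
with $\Delta=4\ab\ln2$ and $R=\langle r\rangle$. Taking the modulus under the integral in (\ref{density}) shows that $\rho^3P_\eta/{\cal P}$ stays bounded, uniformly in $\rho$, as it tends to one.

\section{The reggeizing piece and the POO term}

To connect (\ref{master}) with the decomposition used in \cite{BBV}, we use the identity
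\begin{equation}
|\delta a|^2=2\re(a_{13}a_{32}^*)+\delta(|a|^2)-2\re(a_{12}^*\,\delta a)
\label{ident}
\end{equation}
and define
\begin{align}
S^{(P)}(y)&=\frac{\kappa^2}{32\pi}\int d^2\rho\,P_{Y-y}\,|a_y|^2,\label{SP}\\
S^{(POO)}(y)&=\frac{\kappa^2\ab}{16\pi}\int d^2\rho\,P_{Y-y}\int d\mu\,\re(a_{13}a^*_{32}).\label{SPOO}
\end{align}
The evolution of $P_\eta$ is adjoint to (\ref{evol}). Hence the last two terms of (\ref{ident}) contribute $-dS^{(P)}/dy$ to (\ref{master}). Since $\Sigma(Y)=S^{(P)}(Y)$, we obtain for each $j$
\begin{equation}
\Sigma(y)=S^{(P)}(y)+\int_y^Ydy'\,S^{(POO)}(y').
\label{decomp}
\end{equation}
This is the splitting of $|A|^2$ into terms with one dipole and terms with two different dipoles.

At $y=0$ the first term is the reggeizing piece of \cite{BBV}. Indeed, $|a_0|^2$ contains six factors $e^{ik\cdot x_1}-e^{ik\cdot x_2}$, and the 62 terms of their product which depend on $\rho$ pair up into the 31 pomeron terms listed there. The second term describes a pomeron splitting into two odderons. Note that both terms must be taken with the same minimal gap. In \cite{BBV} the first was taken at $y=0$, while the integral in the second was restricted to $y'>3$.

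\section{The odderon states and their coupling to the $\gamma^*\to\eta_c$ transition}

We use complex coordinates with $q$ along the real axis. For a pair $c=(c,\bar c)$ with integer $c-\bar c$ we write $[x]^c=x^c\bar x^{\bar c}$. The bar on an exponent is not complex conjugation, and a number added to a pair is added to both entries. With $\GC(c)=i^{c-\bar c}\,\Gamma(c)/\Gamma(1-\bar c)$, which is symmetric in $c$ and $\bar c$, one has the standard integrals (see e.g. \cite{Ner})
\begin{equation}
\int d^2x\,[x]^{c-1}e^{2i\re x}=\pi\GC(c),\qquad
\int d^2x\,[x]^{c-1}[1-x]^{d-1}=\pi\frac{\GC(c)\GC(d)}{\GC(c+d)},
\label{gammabeta}
\end{equation}
continued analytically where necessary.

The odd eigenfunctions of ${\cal K}$ are $E^h=[x_{12}/(x_{10}x_{20})]^h$, with $h=\frac{1+n}2+i\nu$, $\bar h=\frac{1-n}2+i\nu$ and $n$ odd. The eigenvalues are $\chi(n,\nu)$ \cite{Lip,KSW}. The Fourier transform of $E^h$ in $x_0$ is proportional to $e^{iq\cdot b}e_{n\nu}(\rho)$, where $b=(x_1+x_2)/2$ and \cite{NP}
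\begin{equation}
e_{n\nu}(\rho)=\frac{\pi|w|}{\cosh\pi\nu}\,\re\big[J_{n/2+i\nu}(w)\,J_{-n/2+i\nu}(\bar w)\big],\qquad w=\frac{q\rho}{4}.
\label{bessel}
\end{equation}
These functions are $O(\rho)$ at small $\rho$, and with our normalization they all approach $\sin(q\cdot\rho/2)$ at large $\rho$. Reflection in the $q$ axis is equivalent to $\nu\to-\nu$. For $n=1,3,\dots$ and real $\nu$ they form a complete set of odd functions \cite{Lip}. Their norm follows from the behaviour at small $\rho$:
\begin{equation}
\int\frac{d^2\rho}{\rho^4}\,e_{n\nu}e_{n'\nu'}=\frac{\pi^2q^2}{8(n^2+4\nu^2)}\,\delta_{nn'}\delta(\nu-\nu').
\end{equation}

The kernel $L^3$, acting with the measure $d^2u\,d^2v/|u-v|^4$, is diagonal in this basis. Its eigenvalue is $-3\pi^2\chi(n,\nu)/d_{n\nu}$, where $d_{n\nu}=[\nu^2+\frac14(n-1)^2][\nu^2+\frac14(n+1)^2]$. This is Eq.~(16) of \cite{KSW}, whose logarithm is $-L$ and whose $\chi$ is half of ours. Expanding $\rho^4\Omega_j$ in (\ref{born}) we get
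\begin{equation}
a^j_y=e^{iq\cdot b}\sum_{n=1,3,\dots}\int d\nu\;C^j_{n\nu}\,e^{\ab\chi(n,\nu)y}\,e_{n\nu}(\rho),
\label{expansion}
\end{equation}
\begin{equation}
C^j_{n\nu}=-\frac{24\,(n^2+4\nu^2)\chi(n,\nu)}{q^2\,d_{n\nu}}\,I^j_{n\nu},\qquad
I^j_{n\nu}=\int d^2\rho\;\Omega_j\,e_{n\nu}.
\label{coef}
\end{equation}

We shall also need the states in momentum space,
\begin{equation}
f_{n\nu}(z)=\frac{i}{\pi}\int\frac{d^2\rho}{\rho^2}\,e^{-i(k-q/2)\cdot\rho}\,e_{n\nu}(\rho),\qquad z=k/q,
\label{fdef}
\end{equation}
and their Mellin transforms
\[
{\cal M}_{n\nu}(\lambda)=\int d^2z\,[z]^{\lambda-1}f_{n\nu}(z),\qquad m=\lambda-\bar\lambda\in\mathbb Z,\quad 0<\re(\lambda+\bar\lambda)<1 .
\]
The substitution $x_0=x_2+x\rho$ in the Fourier transform of $E^h$ gives
\[
e^{iq\cdot\rho/2}e_{n\nu}\propto[\rho]^{1-h}\int d^2x\,[x(1-x)]^{-h}e^{iq\re(x\rho)}.
\]
We insert this in ${\cal M}$ and integrate over $z$, $\rho$ and $x$ in turn, using (\ref{gammabeta}). Up to a constant the result is $(-1)^m\,\GC(\lambda')^2\,\GC(1-h-\lambda')/\GC(1-h+\lambda')$, where $\lambda'=(\bar\lambda,\lambda)$. The large-$\rho$ limit of $e_{n\nu}$ implies $f\simeq\ln|z|$ at small $z$. This requires ${\cal M}\simeq-\pi/(2\lambda^2)$ at $\lambda=\bar\lambda\to0$ and fixes the constant:
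\begin{equation}
{\cal M}_{n\nu}(\lambda)=\frac\pi2\,\frac{\Gamma(\lambda)^2\,\Gamma(\bar h-\lambda)\,\Gamma(1-\bar h-\lambda)}{\Gamma(1-\bar\lambda)^2\,\Gamma(h+\bar\lambda)\,\Gamma(1-h+\bar\lambda)}.
\label{mellin}
\end{equation}

Large gaps select $n=1$ and small $\nu$, where $\chi(1,\nu)\simeq-2\zeta(3)\nu^2$. We write
\[
e_{1\nu}=g_0+\nu g_1+\nu^2g_2+\dots,\qquad f_{1\nu}=f_0+\nu f_1+\nu^2f_2+\dots
\]
From (\ref{bessel}), $g_0=\sin(q\cdot\rho/2)$. In (\ref{mellin}) we use $\Gamma(\lambda)^2/\Gamma(1-\bar\lambda)^2=\Gamma(\bar\lambda)^2/\Gamma(1-\lambda)^2$ and find
\begin{align}
{\cal M}_{1\nu}&=-\frac\pi2\,\frac{1+\nu^2[\psi'(\bar\lambda)-\psi'(1-\lambda)]+O(\nu^4)}{(\lambda-i\nu)(\bar\lambda+i\nu)}\nonumber\\
&=-\frac\pi2\Big[\frac1{\lambda\bar\lambda}-\frac{i\nu m}{(\lambda\bar\lambda)^2}+\nu^2X(\lambda)+\dots\Big],\label{mexp}\\
X(\lambda)&=\frac1{\lambda\bar\lambda}\Big[\psi'(1+\bar\lambda)-\psi'(-\lambda)+\frac1{\lambda\bar\lambda}\Big].\label{Xdef}
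\end{align}
The first two terms of (\ref{mexp}) are the Mellin transforms of
\begin{equation}
f_0=\ln\Big|\frac{z}{1-z}\Big|,\qquad f_1=2D(z),
\end{equation}
where $D=\im{\rm Li}_2(z)+\arg(1-z)\ln|z|$ is the Bloch--Wigner function. For $f_1$ this is checked term by term from $D(1/z)=-D(z)$ and the series
\begin{equation}
D(\varrho e^{i\theta})=\sum_{l\ge1}\varrho^l\Big(\frac1{l^2}-\frac{\ln\varrho}{l}\Big)\sin l\theta,\qquad\varrho<1.
\label{Dseries}
\end{equation}

By reflection symmetry $I^\parallel_{1\nu}$ is even in $\nu$ and $I^\perp_{1\nu}$ is odd. The value of $I^\parallel_{10}$ is given by (\ref{overlap}). For the other component, Parseval's identity and (\ref{fdef}) give
\[
I^j=-\frac1{4\pi}\int d^2z\,W_j\big(k-\tfrac q2\big)\,\nabla_z^2f,\qquad
\nabla^2_zf_1=-\frac{4\im z}{|z(1-z)|^2}.
\]
With $\xi=2z-1$ and $u=|\xi|^2$,
\[
\partial_\nu I^\perp_{1\nu}\Big|_{0}=\frac{2q}{\pi}\int\frac{d^2\xi\,(\im\xi)^2}{(M^2+q^2|\xi|^2)\,|1-\xi^2|^2}
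=q\int_0^\infty\frac{\min(u,1)\,du}{(1+u)(M^2+q^2u)} .
\]
The last integral is elementary, and (\ref{coef}) becomes
\begin{equation}
C^\parallel_{1\nu}=C_0+O(\nu^2),\qquad C^\perp_{1\nu}=C_0\Lambda\,\nu+O(\nu^3),\qquad C_0=\frac{48\,\zeta(3)}{q\,(M^2+q^2)},
\label{Csmall}
\end{equation}
where
\begin{equation}
\Lambda=\frac{1+\tau}{1-\tau}\Big[\Big(1+\frac1\tau\Big)\ln(1+\tau)-\ln4\tau\Big],\qquad\tau=\frac{q^2}{M^2}.
\label{Lambda}
\end{equation}
This function is positive and regular at $\tau=1$, and $\Lambda\simeq1-\ln4\tau$ at small $\tau$.

\section{The diffractive vertex in the conformal basis}

Inserting (\ref{density}) and (\ref{expansion}) in (\ref{master}), we have
\begin{multline}
\frac{d^2\sigma_j}{dt\,dy}=\frac{\kappa^2\ab}{32\pi}\int\frac{d\nu_0}{2\pi^2}\,\langle r^{2\gamma}\rangle\,e^{\ab\chi_0\eta}\\
\times\sum_{n_1,n_2}\int d\nu_1d\nu_2\;C^j_{n_1\nu_1}C^j_{n_2\nu_2}\,e^{\ab(\chi_1+\chi_2)y}\,V_\gamma(1,2),
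\label{exact}
\end{multline}
where $\chi_k=\chi(n_k,\nu_k)$ and, with $e_k=e_{n_k\nu_k}$,
\begin{equation}
V_\gamma(1,2)=\int\frac{d^2\rho}{\rho^{2+2\gamma}}\int d\mu\;\delta(e^{iq\cdot b}e_1)\,\big[\delta(e^{iq\cdot b}e_2)\big]^*.
\label{Vdef}
\end{equation}
The related three-pomeron integral was studied in \cite{BNP,Kor}.

The main property of the vertex can be seen before any integration. The leading state is
\begin{equation}
e^{iq\cdot b}g_0=\frac{e^{iq\cdot x_1}-e^{iq\cdot x_2}}{2i},
\label{zeromode}
\end{equation}
which is the $\delta$-function state of \cite{BBCV} written in coordinate space. It is annihilated by $\delta$. Hence
\begin{equation}
V_\gamma(1,2)=0\qquad\text{if }(n_1,\nu_1)=(1,0)\text{ or }(n_2,\nu_2)=(1,0),
\label{zero}
\end{equation}
for every $q$, every $\gamma$ and every state on the other side of the cut.

To calculate the vertex we use the bilinear form of (\ref{ident}). The term $\delta(e_1e_2)$ gives the eigenvalue $\chi_0$ when ${\cal K}$ is transferred to the power of $\rho$. The terms with one $\delta$ give $-\chi_1-\chi_2$. Each of the two remaining terms equals
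\[
\frac1{2\pi}\int\frac{d^2\rho_1d^2\rho_2}{\rho_1^2\rho_2^2}\,\frac{e^{iq\cdot(\rho_1+\rho_2)/2}}{|\rho_1+\rho_2|^{2\gamma}}\,e_1(\rho_1)\,e_2(\rho_2).
\]
The Fourier transform of $\rho^{-2\gamma}$ is $\pi4^{1-\gamma}k^{2\gamma-2}\Gamma(1-\gamma)/\Gamma(\gamma)$. After it is inserted, each $\rho_k$ integral gives $-i\pi f_{n_k\nu_k}$. Therefore
\begin{equation}
V_\gamma=(\chi_0-\chi_1-\chi_2)\,N_\gamma-\Big(\frac q2\Big)^{2\gamma}\frac{\Gamma(1-\gamma)}{\Gamma(\gamma)}\,T_\gamma,
\label{V}
\end{equation}
where $N_\gamma=\int d^2\rho\,\rho^{-2-2\gamma}e_1e_2$ and, by the Mellin--Parseval formula,
\begin{equation}
T_\gamma=\int d^2z\,|z|^{2\gamma-2}f_{n_1\nu_1}f_{n_2\nu_2}
=\frac1{2\pi^2}\sum_{m}\int d\omega\,{\cal M}_{n_1\nu_1}(\lambda)\,{\cal M}_{n_2\nu_2}(\gamma-\lambda).
\label{T}
\end{equation}
Here and below $\lambda,\bar\lambda=\frac14+i\omega\pm\frac m2$. The term with $T_\gamma$ is the POO vertex.

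The integral $N_\gamma$ can be done in closed form. Up to a factor independent of $\gamma$, it is the Fourier transform in $x_0$ of
\[
\int d^2x_1d^2x_2\,|x_{12}|^{-2-2\gamma}E^{h_1}(x_{10},x_{20})\,E^{h_2}(x_1,x_2)=[x_0]^{1-\gamma-h_1-h_2}\,{\cal S}.
\]
The constant ${\cal S}$ is the complex Selberg integral of Dotsenko and Fateev \cite{DF}, proved with conformal spins in \cite{Ner}:
\begin{multline*}
{\cal S}=\int d^2x_1d^2x_2\,[x_1x_2]^{c-1}[(1-x_1)(1-x_2)]^{d-1}[x_{12}]^{2\theta}\\
=(-1)^{\theta-\bar\theta}\,2\pi^2\,\frac{\GC(c)\GC(d)\GC(c+\theta)\GC(d+\theta)\GC(2\theta)}{\GC(c+d+\theta)\,\GC(c+d+2\theta)\,\GC(\theta)} .
\end{multline*}
In our case $c=1-h_2$, $d=1-h_1$ and $2\theta=h_1+h_2-1-\gamma$. The difference $\theta-\bar\theta=(n_1+n_2)/2$ is an integer, and the integral converges for $0<\re\gamma<1$.

The Fourier transform supplies $(q/2)^{2\gamma}\GC(2-\gamma-h_1-h_2)$. We apply the duplication formula $\GC(2c)=2^{2c+2\bar c-1}\GC(c)\GC(c+\frac12)$ to this factor and to $\GC(2\theta)$. This cancels $\GC(c+d+\theta)$ and $\GC(\theta)$ and leaves, with $\mu_k=h_k-\frac12$,
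\[
N_\gamma\propto\Big(\frac q8\Big)^{2\gamma}\GC(\gamma)\prod_{\pm,\pm}\GC\Big(\frac{1-\gamma\pm\mu_1\pm\mu_2}{2}\Big).
\]
Since $e_1e_2\to\sin^2(q\cdot\rho/2)$ at large $\rho$, we have $N_\gamma\simeq\pi/(2\gamma)$ as $\gamma\to0$, which fixes the normalization. With $n_\pm=|n_1\pm n_2|/2$ and $\nu_\pm=(\nu_1\pm\nu_2)/2$ the result is
\begin{equation}
N_\gamma=\frac\pi2\Big(\frac q8\Big)^{2\gamma}\frac{\Gamma(\gamma)}{\Gamma(1-\gamma)}
\prod_{\varepsilon,\varepsilon'=\pm}\frac{\Gamma\big(\frac{1-\gamma+n_\varepsilon}2+i\varepsilon'\nu_\varepsilon\big)}{\Gamma\big(\frac{1+\gamma+n_\varepsilon}2+i\varepsilon'\nu_\varepsilon\big)}.
\label{N}
\end{equation}
Eqs.~(\ref{exact}), (\ref{V}), (\ref{T}) and (\ref{N}), together with (\ref{coef}) and (\ref{mellin}), give the cross-section for any $y$ and $\eta$.

As a check, take both states to be $g_0$. The Fourier series of $f_0$ gives
\[
T_\gamma=\frac{\pi}{2\gamma^3}+\sum_{l\ge1}\frac{\pi}{l(l^2-\gamma^2)}=\frac{\pi\chi_0}{2\gamma^2},
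\]
while (\ref{N}) reduces to $N_\gamma=\frac{\pi}{2\gamma^2}(q/2)^{2\gamma}\Gamma(1-\gamma)/\Gamma(\gamma)$. The two terms of (\ref{V}) cancel, as required by (\ref{zero}).

We now set $\gamma=\frac12$ and $n_1=n_2=1$ and expand in $\nu_1,\nu_2$. By (\ref{zero}) every term contains $\nu_1\nu_2$, and by reflection symmetry every term has even total degree. We need the coefficients $q\,v_\perp$ of $\nu_1\nu_2$ and $q\,v_\parallel$ of $\nu_1^2\nu_2^2$ in
\[
V_{1/2}=\big[4\ln2+2\zeta(3)(\nu_1^2+\nu_2^2)+\dots\big]N_{1/2}-\frac q2\,T_{1/2}.
\]
In (\ref{N}) we use $\ln|\Gamma(x+i\nu)/\Gamma(x)|^2=-\zeta(2,x)\nu^2+\frac12\zeta(4,x)\nu^4+\dots$ and $\zeta(2,\frac14)-\zeta(2,\frac34)=16G$, where $G$ is Catalan's constant. This gives
\[
N_{1/2}=\pi q\exp\big[-4(\nu_1^2+\nu_2^2)+8(2G-1)\nu_1\nu_2+48\nu_1^2\nu_2^2+\dots\big],
\]
where the omitted terms affect neither coefficient.

The coefficient of $\nu_1\nu_2$ in $T_{1/2}$ follows from (\ref{Dseries}):
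\[
4\int\frac{d^2z}{|z|}D^2=4\pi\sum_{l\ge1}\;\sum_{p=2l\pm1}\Big[\frac1{l^4p}+\frac2{l^3p^2}+\frac2{l^2p^3}\Big].
\]
The two values of $p$ come from $|z|<1$ and $|z|>1$. In partial fractions the bracket is $8/p^3-8/p+4/l\pm(1/l^4-2/l^2)$, so the double sum equals $14\zeta(3)-16\ln2$. Combining this with $N_{1/2}$, we obtain
\begin{equation}
v_\perp=4\pi\big[16\,G\ln2-7\zeta(3)\big]\approx6.98\,\pi .
\label{vperp}
\end{equation}
In the same way, using (\ref{mexp}) in (\ref{T}),
\begin{equation}
v_\parallel=\pi\Big\{128\ln2\,\big[2+(2G-1)^2\big]-16\zeta(3)\Big\}-\frac1{16}\sum_m\int d\omega\,|X(\lambda)|^2 .
\label{vpar}
\end{equation}

This number is strictly positive. By (\ref{Vdef}) it is the integral of $|\delta(e^{iq\cdot b}g_2)|^2$ with a positive weight. If it vanished, ${\cal K}$ would annihilate $e^{iq\cdot b}g_2$. But the eigenvalue equation at order $\nu^2$ shows that ${\cal K}$ maps this function to $-2\zeta(3)e^{iq\cdot b}g_0\neq0$.

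The first term of (\ref{vpar}) is $219.6\pi$. A quadrature by hand gives about $4.6\pi$, $151.4\pi$ and $0.4\pi$ for the parts of the second term with $m=0$, $|m|=1$ and $|m|\ge2$. Thus $v_\parallel\approx63\pi$. This estimate is used only for the illustrative numbers below.

\section{The cross-section at large rapidity gaps}

Let $y$ and $\eta$ be large at fixed $q$. The eigenvalue $\chi(n,\nu)$ is negative for all odd $n$ except at $n=1$, $\nu=0$, so everything outside a neighbourhood of this point is exponentially suppressed in $y$. Inside it we use (\ref{Csmall}) and (\ref{zeromode}). For $j=\parallel$ the term with $g_0$ is removed by $\delta$ and the term with $g_1$ is odd in $\nu$, so the expansion starts with $\nu^2g_2$. For $j=\perp$ the coefficient is itself proportional to $\nu$, and the expansion starts with $\nu^2\Lambda g_1$. Both components therefore involve the same Gaussian moment:
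\begin{equation}
\begin{pmatrix}\delta a^\parallel_y\\[1mm] \delta a^\perp_y\end{pmatrix}
\simeq\frac{\sqrt\pi\,C_0}{2\,[2\zeta(3)\ab y]^{3/2}}
\begin{pmatrix}\delta(e^{iq\cdot b}g_2)\\[1mm] \Lambda\,\delta(e^{iq\cdot b}g_1)\end{pmatrix}.
\end{equation}
The expansion can be made under the integrals in (\ref{master}), because $V_{1/2}$ is analytic near $\nu_1=\nu_2=0$ and $\rho^3P_\eta/{\cal P}$ is bounded. The same bound allows us to replace $P_\eta$ by (\ref{pom}), in whichever order the two limits are taken. We arrive at our main result,
\begin{equation}
\boxed{\;M_X^2\frac{d^2\sigma}{dt\,dM_X^2}\simeq\frac{9\,\kappa^2\ab}{4\,\zeta(3)}\;\frac{{\cal P}(\eta)}{(\ab y)^3}\;
\frac{v_\parallel+\Lambda^2v_\perp}{q\,(M^2+q^2)^2}\;}
\label{result}
\end{equation}
with ${\cal P}$, $\Lambda$, $v_\perp$ and $v_\parallel$ given by (\ref{pom}), (\ref{Lambda}), (\ref{vperp}) and (\ref{vpar}). The two terms are the contributions of the two polarizations.

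Let us compare this with the separate terms of (\ref{decomp}). In each of them the state $g_0$ survives, with $a_y^\parallel\simeq C_0\sqrt{\pi/(2\zeta(3)\ab y)}\,e^{iq\cdot b}g_0$. For this state $N_{1/2}=\pi q$ and $T_{1/2}=8\pi\ln2$, and so
\begin{equation}
S^{(P)}(y)\simeq\frac{36\pi\zeta(3)\,\kappa^2\,{\cal P}(\eta)}{\ab y\;q\,(M^2+q^2)^2},\qquad
S^{(POO)}(y)\simeq-\Delta\,S^{(P)}(y).
\label{pieces}
\end{equation}
The second expression has the same dependence on $\eta$, $y$ and $q$ as the POO cross-section of \cite{BBV}, but the opposite sign. The sign can be checked without any integration. For the state (\ref{zeromode}) the sum over a chain collapses to its two ends, so $\langle|A|^2\rangle\le1$ for all $\eta$. The one-dipole part of $\langle|A|^2\rangle$ grows like $e^{\Delta\eta}$. The two-dipole part must therefore be negative and cancel this growth.

What remains after the cancellation is the integral of (\ref{result}) over the gap, which is dominated by the smallest allowed gap. As long as the low-mass term $\Sigma(Y)$ is negligible, the cross-section integrated over $M_X$ is (\ref{result}) divided by $\Delta$, and
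\begin{equation}
\frac{\Sigma_\parallel+\Sigma_\perp}{S^{(P)}}\simeq\frac{v_\parallel+\Lambda^2v_\perp}{64\pi\,\zeta(3)^2\ln2\;(\ab y)^2}\approx\frac{1+0.11\,\Lambda^2}{(\ab y)^2}.
\label{ratio}
\end{equation}
The enhancement by the cut pomeron found in \cite{BBV} thus survives, but with two more powers of the gap in the denominator.

Eq.~(\ref{result}) also predicts the ratio of the two polarizations,
\begin{equation}
\frac{d\sigma_\perp}{d\sigma_\parallel}\simeq\frac{v_\perp}{v_\parallel}\,\Lambda^2\approx0.11\,\Lambda^2 .
\end{equation}
It depends only on $q^2/M^2$, and not on $\alpha_s$, the width of the $\eta_c$ or the size of the proton. The polarization omitted in \cite{BBV} is the larger one for $q\lesssim0.2M$. It is also free of the one-photon background. In the eikonal approximation a single photon couples to the $c\bar c$ pair through $\sin(q\cdot\rho/2)$, whatever happens to the target. By (\ref{overlap}) this gives an amplitude proportional to $q_j$, which has no $\perp$ component.

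\section{Conclusions}

We have calculated the cross-section for $\gamma^{(*)}+p\to\eta_c+X$, differential in $t$ and in the diffractive mass, for both photon polarizations. The diffractive vertex is a ratio of Gamma functions plus one Mellin--Barnes integral. It vanishes for the odderon state with intercept one. Because of this zero, the reggeizing and POO terms cancel at leading order in $1/y$, and the cross-section follows the law (\ref{result}). For photons polarized in the scattering plane the law is in closed form, and one-photon exchange does not contribute.

These results are derived for leading logarithms, fixed coupling, large $N_c$ and a dipole proton. Corrections in $1/N_c$, sea quarks and a three-quark proton are not included, and they may bring back a $1/y$ term. The limit (\ref{result}) is taken at fixed $q$ and is not uniform as $q\to0$. It also requires $\ab y\gg1$. At HERA energies $\ab y$ is of order one, so a number to replace the estimate of 60 pb must come from a numerical integration of (\ref{exact}), which we have not carried out.

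\begin{thebibliography}{99}
\bibitem{LN} L.~Lukaszuk and B.~Nicolescu, Lett.\ Nuovo Cim.\ {\bf 8} (1973) 405.
\bibitem{CKMS} J.~Czyzewski, J.~Kwiecinski, L.~Motyka and M.~Sadzikowski, Phys.\ Lett.\ {\bf B398} (1997) 400; erratum {\bf B411} (1997) 402.
\bibitem{BLV} J.~Bartels, L.~N.~Lipatov and G.~P.~Vacca, Phys.\ Lett.\ {\bf B477} (2000) 178.
\bibitem{BBCV} J.~Bartels, M.~A.~Braun, D.~Colferai and G.~P.~Vacca, Eur.\ Phys.\ J.\ {\bf C20} (2001) 323.
\bibitem{DS} A.~Dumitru and T.~Stebel, arXiv:1903.07660.
\bibitem{BHKV} S.~Beni\'c, D.~Horvati\'c, A.~Kaushik and E.~A.~Vivoda, arXiv:2306.10626.
\bibitem{BBV} J.~Bartels, M.~A.~Braun and G.~P.~Vacca, hep-ph/0304160.
\bibitem{BE} J.~Bartels and C.~Ewerz, JHEP {\bf 09} (1999) 026.
\bibitem{BBV2} J.~Bartels, M.~A.~Braun and G.~P.~Vacca, hep-ph/0412218.
\bibitem{CH} S.~Caron-Huot, arXiv:1309.6521, Sec.~3.3.
\bibitem{KSW} Yu.~V.~Kovchegov, L.~Szymanowski and S.~Wallon, hep-ph/0309281.
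\bibitem{Mueller} A.~H.~Mueller, Nucl.\ Phys.\ {\bf B415} (1994) 373; A.~H.~Mueller and B.~Patel, Nucl.\ Phys.\ {\bf B425} (1994) 471.
\bibitem{GW} M.~L.~Good and W.~D.~Walker, Phys.\ Rev.\ {\bf 120} (1960) 1857.
\bibitem{BNP} A.~Bialas, H.~Navelet and R.~Peschanski, hep-ph/9711236.
\bibitem{KL} Yu.~V.~Kovchegov and E.~Levin, hep-ph/9911523.
\bibitem{MS} S.~Munier and A.~Shoshi, hep-ph/0312022.
\bibitem{Ner} Yu.~A.~Neretin, arXiv:2212.09112.
\bibitem{Lip} L.~N.~Lipatov, Sov.\ Phys.\ JETP {\bf 63} (1986) 904.
\bibitem{NP} H.~Navelet and R.~Peschanski, hep-ph/9703238.
\bibitem{Kor} G.~P.~Korchemsky, Nucl.\ Phys.\ {\bf B550} (1999) 397.
\bibitem{DF} Vl.~S.~Dotsenko and V.~A.~Fateev, Nucl.\ Phys.\ {\bf B251} (1985) 691.
\end{thebibliography}

\end{document}
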